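\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathcal C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hn}[1]{[\![#1]\!]}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Monge-Amp\`ere constraint with variable curvature]
{The Monge-Amp\`ere constraint with variable curvature:\\
density of classical solutions\\ and convex shallow shells}
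\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by the variational theory of shallow shells, we prove that on a bounded Lipschitz domain in the plane, every $W^{2,2}$ solution of $\det\nabla^2v=f$, with $f$ strictly positive and H\"older continuous, is a strong limit of classical solutions of the same equation defined beyond the boundary. This confirms a conjecture of Lewicka, Mahadevan and Pakzad, who treated constant $f$ on star-shaped domains. It yields the $\Gamma$-limit of the elastic energy for all simply connected convex shallow shells of depth $h^\alpha$, $0<\alpha<1$. The two main ingredients are a Lipschitz stability theorem for the Monge-Amp\`ere equation in $W^{2,s}$, $1<s<2$, and a procedure for gluing homothetic copies of a solution.
\end{abstract}

\maketitle

\section{Introduction}

A thin elastic shell bends much more easily than it stretches. In the limit of vanishing thickness this turns into a constraint on the admissible displacements, while the energy controls their second derivatives only in $L^2$. For a shallow shell of thickness $h$ around the graph of $h^\alpha v_0$, $0<\alpha<1$, Lewicka, Mahadevan and Pakzad \cite{LMP} identified the constraint as the Monge-Amp\`ere equation $\det\nabla^2v=\det\nabla^2v_0$. When its right hand side is positive, they showed that solutions which are regular up to the boundary can be continued to exact isometries of the shell. One is thus led to ask whether every solution of finite energy can be approximated by such regular solutions.

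Density questions of this type accompany most constrained theories of thin films. For flat domains, smooth isometric immersions were shown to be dense among the $W^{2,2}$ ones by Pakzad \cite{Pak} and Hornung \cite{Hor}; see \cite{FJM} for the equation $\det\nabla^2v=0$. First order isometries of elliptic shells are treated in \cite{LMoP}. Positively curved $W^{2,2}$ surfaces are smooth in the interior \cite{HV}, whereas for negative curvature density fails because of interior branch points \cite{DKM}.

For $\det\nabla^2v=f>0$, density was proved in \cite[Theorem 3.2]{LMP} when $f$ is constant and the domain is star-shaped with respect to a ball. The same two restrictions appear in \cite{LOP}. It was conjectured in \cite[Remark 3.6]{LMP} that density holds for every strictly positive $f\in\C^{0,\beta}$. (Numbered references to \cite{LMP} are to its first arXiv version.) The $\Gamma$-limit was obtained for $1/2<\alpha<1$ in the journal version \cite{LMP2}, and for the whole range $0<\alpha<1$ in \cite[Theorem 3.5]{LMP} under the two restrictions above.

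Here we prove the density conjecture. We also remove the geometric assumption: the domain may be any bounded Lipschitz domain, simply connected or not. Section \ref{sec-set} describes the model and the results quoted from \cite{LMP}. Our theorems are stated in Section \ref{sec-main} and discussed in Section \ref{sec-rem}. Sections \ref{sec-conf} and \ref{sec-lin} develop the local geometry of solutions and the linear theory, which give the stability theorem in Section \ref{sec-stab}. In Section \ref{sec-ext} we extend a solution approximately across the boundary, and Section \ref{sec-end} completes the proofs.

\section{Shallow shells and the constraint}\label{sec-set}

Throughout, $\Omega\subset\R^2$ is a bounded Lipschitz domain (open, connected, and locally the subgraph of a Lipschitz function), $n$ is its outer normal, and $0<\beta<1$. We write:
$$\mathcal A_f=\big\{v\in W^{2,2}(\Omega);\ \det\nabla^2v=f\ \mbox{ a.e. in }\Omega\big\}.$$
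Given $v_0\in\C^{2,\beta}(\bar\Omega)$ and $0<\alpha<1$, let $\vec n^h$ be the unit normal to the graph of $h^\alpha v_0$. The shell $S^h$ is the image of $\Omega\times(-h/2,h/2)$ under $\tilde\phi_h(x,x_3)=x+h^\alpha v_0(x)e_3+x_3\vec n^h(x)$. The energy of its deformation is:
$$I^h(u^h)=\frac1h\int_{S^h}W(\nabla u^h)\qquad\forall u^h\in W^{1,2}(S^h,\R^3).$$
The density $W$ is frame indifferent, vanishes on $SO(3)$, is $\C^2$ near $SO(3)$, and is bounded below by $c\dist^2(\cdot,SO(3))$. Let $\mathcal Q_2(F)$ be the minimum of $D^2W(\Id)(\tilde F,\tilde F)$ over all $\tilde F\in\R^{3\times3}$ with principal $2\times2$ block $F$, and put:
$$\mathcal I(v)=\frac1{24}\int_\Omega\mathcal Q_2(\nabla^2v-\nabla^2v_0).$$
By \cite[Theorem 3.4]{LMP}, the functional $\mathcal I$, restricted to $\mathcal A_{\det\nabla^2v_0}$, is a lower bound for the $\Gamma$-limit of $h^{-(2\alpha+2)}I^h$. We call $u^h$ a \emph{recovery sequence} for $v$ if $y^h(x,t)=u^h(\tilde\phi_h(x,ht))$ converges to $x$ in $W^{1,2}(\Omega\times(-1/2,1/2))$, and:
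$$h^{-\alpha}\int_{-1/2}^{1/2}\big(y^h(x,t)-x\big)\,dt\to ve_3\ \mbox{ in }W^{1,2}(\Omega),\qquad h^{-(2\alpha+2)}I^h(u^h)\to\mathcal I(v).$$
The dead loads of \cite{LMP} are a continuous perturbation, and we omit them. We will use the following facts. The first one rests on work of \v Sver\'ak, Iwaniec--\v Sver\'ak and Caffarelli.

\begin{theorem}[{\cite[Theorems 6.1, 6.3, 3.1 and Section 8]{LMP}}]\label{quoted}\
\begin{itemize}
\item[(i)] Let $f\in\C^{k,\beta}_\loc(\Omega)$, $f\ge c>0$ and $v\in\mathcal A_f$. Then $v\in\C^{k+2,\beta}_\loc(\Omega)$, and $v$ or $-v$ is locally convex.
\item[(ii)] Let $\Omega'$ be a smooth, bounded, simply connected domain. Let $v,v_0\in\C^{2,\beta}(\bar\Omega')$ satisfy $\det\nabla^2v=\det\nabla^2v_0\ge c>0$. Then for small $\epsilon>0$ there are $w_\epsilon$, bounded in $\C^{2,\beta}(\bar\Omega',\R^3)$, such that $\id+\epsilon ve_3+\epsilon^2w_\epsilon$ and $\id+\epsilon v_0e_3$ induce the same metric.
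\item[(iii)] If $v\in\C^{2,\beta}(\bar\Omega)$ admits such fields $w_\epsilon$ on $\bar\Omega$, then $v$ has a recovery sequence for each $\alpha\in(0,1)$.
\end{itemize}
\end{theorem}

\section{The main results}\label{sec-main}

Our principal result is the density theorem. Note that any positive $f\in\C^{0,\beta}(\bar\Omega)$ extends to a function of the same kind in a neighborhood of $\bar\Omega$.

\begin{theorem}\label{density}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and let $f$ be positive and of class $\C^{0,\beta}$ in a neighborhood of $\bar\Omega$. For every $v\in\mathcal A_f$ there exist open sets $U_k\supset\bar\Omega$ and functions $v_k\in\C^{2,\beta}_\loc(U_k)$ such that:
$$\det\nabla^2v_k=f\ \mbox{ in }U_k\qquad\mbox{and}\qquad v_k\to v\ \mbox{ strongly in }W^{2,2}(\Omega).$$
In particular, $\mathcal A_f\cap\C^{2,\beta}(\bar\Omega)$ is dense in $\mathcal A_f$. If $f$ is smooth, then $\mathcal A_f\cap\C^\infty(\bar\Omega)$ is dense as well.
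\end{theorem}

The proof relies on the next result, according to which a solution can follow a perturbation of the right hand side. Nothing is assumed at the boundary apart from integrability of the Hessian.

\begin{theorem}\label{stability}
Let $1<s<2$ and $\Lambda>1$. There are $C,\eta_0>0$, depending only on $\Omega,\beta,s,\Lambda$, with the following property. Let $f_0,f_1\ge1/\Lambda$ satisfy $\|f_i\|_{\C^{0,\beta}(\bar\Omega)}\le\Lambda$ and $\|f_1-f_0\|_{L^\infty}\le\eta_0$. Let $u_0\in\C^{2,\beta}_\loc(\Omega)$ be locally convex, with $\det\nabla^2u_0=f_0$ and $\|\nabla^2u_0\|_{L^s(\Omega)}\le\Lambda$. Then there is a locally convex $u_1\in\C^{2,\beta}_\loc(\Omega)$ such that:
$$\det\nabla^2u_1=f_1\qquad\mbox{and}\qquad\|u_1-u_0\|_{W^{2,s}(\Omega)}\le C\|f_1-f_0\|_{L^\infty(\Omega)}.$$
\end{theorem}

Our last result is the consequence for shells that was anticipated in \cite[Remark 3.6]{LMP}.

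\begin{theorem}\label{shells}
Let $\Omega$ be a simply connected bounded Lipschitz domain, and let $v_0\in\C^{2,\beta}(\bar\Omega)$ satisfy $f=\det\nabla^2v_0>0$ in $\bar\Omega$. Then for every $v\in\mathcal A_f$:
\begin{itemize}
\item[(i)] There are $\xi_\epsilon\in\C^{2,\beta}(\bar\Omega,\R^3)$, inducing exactly the same metric as $\id+\epsilon v_0e_3$, such that $\epsilon^{-1}(\xi_\epsilon-\id)\to ve_3$ in $W^{2,2}(\Omega,\R^3)$ as $\epsilon\to0$.
\item[(ii)] For each $\alpha\in(0,1)$ there is a recovery sequence for $v$.
\end{itemize}
Hence $\mathcal I$, restricted to $\mathcal A_f$, is the $\Gamma$-limit of $h^{-(2\alpha+2)}I^h$ for all $\alpha\in(0,1)$.
\end{theorem}

\section{Remarks on the density property in Theorem \ref{density}}\label{sec-rem}

\begin{remark}
The dilation argument of \cite{LMP} enlarges a star-shaped domain by $\delta$, but it changes $f$ by $O(\delta^\beta)$. This error has to be removed in a region where the ellipticity of the equation degenerates like a fixed power of $\delta$, while $\beta$ may be arbitrarily small. Theorem \ref{stability} removes it without loss in $W^{2,s}$. Since $s$ can be taken arbitrarily close to $2$, any positive power of $\delta$ then suffices to return to $W^{2,2}$ by interpolation. The threshold $s=2$ comes from the factor $2-s$ in (\ref{ineq-a}). On a general domain, the dilation is replaced by finitely many homotheties.

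Interior second order stability was studied in \cite{DF}. For $W^{2,p}$ estimates for the linearized equation, in the interior or under assumptions on the boundary behavior of the potential, see \cite{GN,LN}.
\end{remark}

\begin{remark}
Strict positivity cannot be weakened to $f>0$ a.e., even for analytic $f$. On $\Omega=(-1/2,1/2)^2$ consider the function of \cite[Example 6.2]{LMP}:
$$v=x_1|x_1|e^{x_2^2/2},\qquad f=\det\nabla^2v=2x_1^2e^{x_2^2}(1-x_2^2).$$
If $u\in\mathcal A_f\cap\C^2(\Omega)$ were close to $v$ in $W^{2,2}$, it would be convex for $x_1>0$ and concave for $x_1<0$. Thus $\nabla^2u=0$ on $\{x_1=0\}$, and we may assume that $u$ and $\nabla u$ vanish there too. The convex functions $t^{-2}u(tx_1,x_2)$ would then tend to $0$ uniformly on $(1,2)\times(-1/4,1/4)$ as $t\to0^+$. This is impossible, because their Hessian determinants are at least $1$.
\end{remark}

\section{The conformal geometry of a solution}\label{sec-conf}

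If a vector $e$ satisfies $e\cdot n\ge c>0$ a.e. near a point of $\partial\Omega$, then near that point the translation by $-\delta e$ moves $\bar\Omega$ to distance at least $c'\delta$ from $\R^2\setminus\Omega$. This is immediate in a graph chart. Fix $X_0\in\C_c^\infty(\R^2,\R^2)$ with $X_0\cdot n\ge c>0$ a.e., and let $\Omega_t$ be the image of $\Omega$ under its flow. For a small $t_0>0$ we then have:
\begin{equation}\label{nested}
\Omega_t\subset\Omega_{t'},\qquad\dist(\Omega_t,\partial\Omega_{t'})\ge c(t'-t)\qquad\forall\,{-t_0}\le t<t'\le t_0.
\end{equation}

\begin{definition}
Fix $\beta\in(0,1)$, $s\in(1,2)$ and $\Lambda>1$. A pair $(U,u)$ is \emph{admissible} if $U=\Omega_t$ with $|t|\le t_0$, the function $u\in\C^{2,\beta}_\loc(U)$ is locally convex, and $f=\det\nabla^2u$ satisfies:
$$f\ge1/\Lambda,\qquad\|f\|_{\C^{0,\beta}(U)}\le\Lambda,\qquad\|\nabla^2u\|_{L^s(U)}\le\Lambda.$$
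\end{definition}

In Sections \ref{sec-conf}--\ref{sec-stab}, constants depend only on $\Omega,\beta,s,\Lambda$, unless indicated otherwise. For an admissible pair we set:
$$g=f^{-1/2}\nabla^2u,\qquad G=g^{-1}=\cof g,\qquad K=\tr g,\qquad d=\dist(\cdot,\partial U).$$
For vectors $w$ and matrices $B$ we put $|w|_g=|G^{1/2}w|$ and $|B|_g=|G^{1/2}BG^{1/2}|$, where $|\cdot|$ is the Euclidean or Frobenius norm. Thus $\det g=1$ and $|B|\le K|B|_g$. We write $\D_\rho=\{|z|<\rho\}\subset\mathbb C=\R^2$ and $\D=\D_1$.

We follow the classical approach of Lewy and Heinz (see \cite{Heinz,Schulz}) and use the conformal structure of $g$. By the Korn--Lichtenstein theorem, $g$ has isothermal coordinates of class $\C^{1,\beta}$. Let $\varphi$ be an orientation preserving conformal universal covering map of $(U,g)$. Since $\sqrt f\,G=\cof\nabla^2u$ is divergence free, we have:
\begin{equation}\label{chart-eq}
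G\circ\varphi=\frac{\nabla\varphi\,\nabla\varphi^T}{\det\nabla\varphi},\qquad\dv\big(\sqrt{f\circ\varphi}\;\nabla\varphi\big)=0.
\end{equation}
As $\varphi$ is bounded, Liouville's theorem for divergence form equations shows that its domain is not $\mathbb C$. It is therefore $\D$. We call $\varphi:\D\to U$ a \emph{chart at} $x$ if $\varphi(0)=x$, and we define:
$$M(x)=\nabla\varphi(0),\qquad r=\sqrt{\det M},\qquad a=|M|,\qquad y=M(x)^{-1}(\varphi-x).$$
The matrix $M$ is determined up to a rotation on the right, whose choice will never matter. With this convention:
\begin{equation}\label{basic}
M(\varphi(z))=(1-|z|^2)\nabla\varphi(z),\qquad G=r^{-2}MM^T,\qquad a^2=r^2K,\qquad|M^{-1}|=\frac a{r^2}=\frac Ka.
\end{equation}

The next lemma is a variant of the compactness of affinely normalized univalent harmonic maps \cite{CS}. We prove it by rescaling, in the manner of \cite{Zal}.

\begin{lemma}\label{charts}
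We have $a\le C$, and for every $\rho<1$:
\begin{equation}\label{ybound}
\|y\|_{\C^{1,\beta}(\D_\rho)}+\|(\nabla y)^{-1}\|_{L^\infty(\D_\rho)}\le C_\rho.
\end{equation}
Along any sequence of admissible pairs and points $x$ with $a(x)\to0$, a subsequence of the maps $y$ converges in $\C^1_\loc(\D)$ to a harmonic map $F+\bar H$ obeying (\ref{ybound}). Here $F,H$ are holomorphic, $|H'|<|F'|$, $F'(0)=1$ and $H'(0)=0$.
\end{lemma}

\begin{proof}
{\bf 1.} De Giorgi's theorem and two applications of the Schauder estimates to (\ref{chart-eq}) give $\|\varphi\|_{\C^{1,\beta}(\D_\rho)}\le C_\rho$. Loops of small diameter are contractible in $U$. Hence $\varphi$ is injective on discs of a radius $c_\rho$ centered in $\D_\rho$.

{\bf 2.} Let $\epsilon(z)$ be the largest $\epsilon\le(1-|z|)/2$ such that $|\nabla\varphi(z)^{-1}\nabla\varphi-\Id|\le1/2$ on $z+\D_\epsilon$. We claim that:
$$\sup_{z\in\D_\rho}\frac{\rho-|z|}{\epsilon(z)}\le C_\rho.$$
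The supremum is finite for each chart. Suppose that it tends to infinity along charts $\varphi_k$. Choose $z_k$ at which the quotient, denoted $R_k$, is at least half of the supremum, and let $\epsilon_k=\epsilon(z_k)\to0$. Then $\epsilon(z)\ge\epsilon_k/4$ whenever $|z-z_k|\le R_k\epsilon_k/2$. It follows that the maps:
$$y_k(z)=\epsilon_k^{-1}\nabla\varphi_k(z_k)^{-1}\big(\varphi_k(z_k+\epsilon_kz)-\varphi_k(z_k)\big)$$
have $\nabla y_k$ and $(\nabla y_k)^{-1}$ locally uniformly bounded on $\mathbb C$. They solve the rescaled equation (\ref{chart-eq}), whose coefficient subconverges in $\C^{0,\beta}_\loc$ to a constant.

A subsequence thus converges in $\C^1_\loc(\mathbb C)$ to a harmonic local diffeomorphism $F+\bar H$ with gradient $\Id$ at $0$. By Step 1 this limit is injective. Since $|H'/F'|<1$, Liouville's theorem gives $H'=0$. So $F$ is entire and injective, and the limit is the identity. This contradicts $\max_{\bar\D}|\nabla y_k-\Id|=1/2$, and the claim is proved.

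{\bf 3.} The claim, used with a larger radius, bounds $\nabla y$ and $(\nabla y)^{-1}$ on $\D_\rho$. The Schauder estimates then give (\ref{ybound}). Finally, $|\nabla\varphi|\le C_\rho a(x)$ on $\D_\rho$, so the H\"older seminorm of $f\circ\varphi$ there is at most $C_\rho a(x)^\beta$. This proves the last assertion.
\end{proof}

By (\ref{ybound}) there is $c_0>0$ such that $y$ has an inverse branch $\D_{2c_0}\to\D_{1/2}$ which is bounded in $\C^{1,\beta}$. The ellipses:
$$E_\rho(x)=x+c_0M(x)\D_\rho\subset U,\qquad0<\rho\le2,$$
play the role of Caffarelli's sections \cite{Caf}. For a function $\phi$ and a matrix field $B$ we define, with $M$ and $r$ evaluated at $x$:
$$\phi^x(\xi)=\phi(x+c_0M\xi),\qquad B^x(\xi)=r^{-2}M^TB(x+c_0M\xi)M,$$
and we let $\hn\phi_x$ and $\hn B_x$ be the norms of $\phi^x$ and $B^x$ in $\C^{0,\beta}(\D)$. Note that $\det B^x=(\det B)^x$. From (\ref{chart-eq})--(\ref{ybound}) we read off:
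\begin{equation}\label{compar}
\begin{split}
&|M(x)^{-1}M(x')|+|M(x')^{-1}M(x)|\le C\qquad\forall x'\in E_2(x),\\
&g^x,\ (g^x)^{-1}\mbox{ and }a^x/a(x)\mbox{ are bounded in }\C^{0,\beta}(\D_2).
\end{split}
\end{equation}
In particular, on $E_2(x)$ the quantities $g,r,a,K$ are comparable to their values at $x$.

\begin{lemma}\label{chains}
There is $a_0>0$ such that every $x$ with $a(x)\le a_0$ is the first point of a sequence $p_0,p_1,\ldots$ in $U$ satisfying:
\begin{equation}\label{chain}
p_{i+1}\in E_{1/4}(p_i),\qquad|M(p_i)^{-1}M(p_k)|\le C2^{-c(k-i)}\qquad\forall k\ge i.
\end{equation}
This sequence converges to a point $P\in\partial U$, and $|M(p_i)^{-1}(P-p_i)|\le C$ for all $i$.
\end{lemma}

We call such a sequence a \emph{chain}, and its limit a \emph{good point}.

\begin{proof}
Let $F+\bar H$ be a limit as in Lemma \ref{charts}. Since $F'$ has no zeros, there is $z$ with $|z|=9/10$ and $|F'(z)|\le1$. The operator norm of the gradient at $z$ is $|F'|+|H'|\le2$, and $2(1-|z|^2)<1/2$. By compactness and (\ref{basic}), if $a(x)\le a_0$ then there is $x'=\varphi(z)$ with $|z|=9/10$ for which $M(x)^{-1}M(x')$ has operator norm at most $1/2$.

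Then $a(x')\le a(x)/2$, so the construction can be iterated. Between $x$ and $x'$ we insert the points $\varphi(jz/m)$, $0<j<m$, with $m$ large and fixed. By (\ref{ybound}) this gives (\ref{chain}). Convergence and the last bound follow by summation. The limit lies on $\partial U$, because $a(p_i)\to0$ while $a$ is continuous and positive in $U$.
\end{proof}

Lemma \ref{chains} implies $d\le Ca$. Integrating $K^s$ over $E_1(x)$ gives $K^{s-1}a^2=K^sr^2\le C$. Also, $E_1(x)$ contains the disc of radius $c_0a/K$ about $x$. Altogether:
\begin{equation}\label{poly}
c'a^{\frac{s+1}{s-1}}\le c\,\frac aK\le d\le Ca,\qquad K\le Cd^{-\frac2{s-1}}.
\end{equation}
Hence $a\to0$ uniformly at the boundary, and good points are dense in $\partial U$. Moreover, by (\ref{compar}), the $\C^{0,\beta}$ norm of $\nabla^2u$ on $\{d\ge\delta\}$ is bounded by a power of $1/\delta$.

\section{Weighted estimates for the linearized equation}\label{sec-lin}

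Let $(U,u)$ be admissible. For a small $\gamma>0$, to be fixed in Lemma \ref{garding}, define:
$$\omega=K^s+Ka^{-\gamma},\qquad\|B\|_\omega^2=\int_U\omega|B|_g^2,\qquad\|B\|_*=\|B\|_\omega+\sup_{x\in U}a(x)^{1-\gamma/2}\hn B_x,$$
and likewise for scalar functions. We require $\gamma<(s-1)/s$. Then H\"older's inequality and $a\ge cd$ give:
\begin{equation}\label{holder}
\int_U\omega\le C,\qquad\|B\|_{L^s(U)}\le\Big(\int_UK^s|B|_g^s\Big)^{1/s}\le C\|B\|_\omega.
\end{equation}

\begin{theorem}\label{linear}\
\begin{itemize}
\item[(i)] There is a linear operator $\mathcal G$ which assigns to each $\phi$ with $\|\phi\|_*<\infty$ the Hessian of a function in $\C^{2,\beta}_\loc(U)$, so that:
$$\cof\nabla^2u:\mathcal G\phi=\phi,\qquad\|\mathcal G\phi\|_\omega\le C\|\phi\|_\omega,\qquad\|\mathcal G\phi\|_*\le C\|\phi\|_*.$$
\item[(ii)] Let $B^0$ be a smooth symmetric matrix field on $\bar U$ which is locally a Hessian near $\partial U$. Then there is $\zeta\in\C^{2,\beta}_\loc(U)$, depending linearly on $B^0$, with $\|B^0+\nabla^2\zeta\|_*<\infty$.
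\end{itemize}
\end{theorem}

We will deduce this by duality from a Korn-type inequality for the trace-free strain:
$$e(w)=\sym\nabla w-\tfrac12(G:\nabla w)\,g.$$
It obeys the pointwise identity:
\begin{equation}\label{ident}
|\nabla w|_g^2=2|e(w)|_g^2+2\det\nabla w.
\end{equation}
Our first lemma involves no weights. In it, $g$ is extended by $\Id$ outside $U$.

\begin{lemma}\label{unweighted}
Let $w:\R^2\to\R^2$ be Lipschitz and supported in a disc $O$ of diameter $L$. Then:
$$\int_{\R^2}|\nabla w|_g^2=2\int_{\R^2}|e(w)|_g^2,\qquad\big|\{|w|>t\}\big|\le\frac{3L^2}{t^2}\int_{\R^2}|\nabla w|_g^2\quad\forall t>0.$$
Consequently $\int_{O'}|w|^2\le C\int_{\R^2}|e(w)|_g^2$ for every disc $O'$, where $C$ depends only on $L$, the radius of $O'$ and $\sup_{O'}K$.
\end{lemma}

\begin{proof}
The identity follows by integrating (\ref{ident}). Let $\lambda=L/t$ and $\Phi=\id+\lambda w^\perp$. Then:
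$$\det\nabla\Phi\ge1-\sqrt2\lambda|\nabla w|_g-\tfrac12\lambda^2|\nabla w|_g^2\ge\tfrac12-\tfrac32\lambda^2|\nabla w|_g^2.$$
Since $\Phi=\id$ on $\partial O$, its degree on $O$ vanishes at all points outside $\bar O$. Hence $\det\nabla\Phi$ has zero integral over $\{x\in O;\ \Phi(x)\notin\bar O\}$. This set contains $\{|w|>t\}$, and the measure bound follows. On $O'$, the Poincar\'e inequality controls $w$ minus its mean, and the measure bound then controls the mean.
\end{proof}

The next lemma is the key estimate.

\begin{lemma}\label{garding}
There are $\gamma,d_0>0$ and a function $\tilde\omega\in\C^1(U)$, with $c\,\omega\le\tilde\omega\le C\omega$ and $r|\nabla\log\tilde\omega|_g\le C$, such that the following holds. Let $\mathcal K=\{x\in U;\ d(x)\ge d_0\}$, $N\ge1$ and $m=\min(1,N/\tilde\omega)$. Then, with $C$ independent of $N$:
\begin{equation}\label{gard}
\int_Um\big(r^{-2}|w|_g^2+|\nabla w|_g^2\big)\le C\int_Um|e(w)|_g^2+C\int_{\mathcal K}|w|^2\qquad\forall w\in\C_c^\infty(U,\R^2).
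\end{equation}
\end{lemma}

\begin{proof}
We equip $U$ with the metric $g/r^2$, which every chart pulls back to $|dz|^2/(1-|z|^2)^2$. Its area element is $dA=r^{-2}dx$, and the gradient $D\phi$ of a function has length $r|\nabla\phi|_g$. Within this proof we abbreviate:
$$|w|=|w|_g,\qquad|Dw|=r|\nabla w|_g,\qquad\mathsf e=r|e(w)|_g,$$
and $\|\cdot\|$ is the norm of $L^2(m\,dA)$. Let $\epsilon>0$ be small. Constants $C$ will not depend on $\epsilon$, while $C_\epsilon$ may.

\medskip
{\bf 1.} For Lipschitz $\eta$ with compact support in $U$ we have:
\begin{equation}\label{hardy}
\int_U\eta^2\,dA\le\int_U|D\eta|^2\,dA+C\int_Ua^2\eta^2\,dA.
\end{equation}
Indeed, suppose first that $\eta$ is supported in a small disc $O$. Each component of $U\cap O$ lifts to $\D$, so (\ref{hardy}) holds without its last term, by Hardy's inequality $\int_\D\eta^2(1-|z|^2)^{-2}\le\int_\D|\nabla\eta|^2$. In general, apply this to $\pi_i\eta$, where the $\pi_i$ are smooth, supported in small discs, and $\sum\pi_i^2=1$ on $\bar U$. Then use $\sum|D(\pi_i\eta)|^2=|D\eta|^2+\eta^2\sum|D\pi_i|^2$ and $|D\pi_i|\le Ca$.

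\medskip
{\bf 2.} For a local diffeomorphism $y$ let $G_y=\nabla y\nabla y^T/\det\nabla y$. Suppose that $y=F+\bar H$ is a harmonic limit from Lemma \ref{charts}. Put $\nu=H'/F'$ and $k=2\nu'(0)$, so that $\nu(0)=0$ and $|k|\le2$. Identifying vectors with complex numbers, we get:
$$G_y(z)(\xi,\xi)=\frac{|\bar\xi+\nu\xi|^2}{1-|\nu|^2}=|\xi|^2+2\re(\nu\xi^2)+2|\nu|^2|\xi|^2+O(|z|^3|\xi|^2).$$
Hence, at $z=0$:
\begin{equation}\label{model}
G_y=\Id,\quad\partial_1G_y(\xi,\xi')=\re(k\xi\xi'),\quad\partial_2G_y(\xi,\xi')=\re(ik\xi\xi'),\quad\Delta G_y=2|k|^2\Id.
\end{equation}

\medskip
{\bf 3.} Since $G$ is only H\"older continuous, we regularize it. Let $\tilde G(x)$ be the average of $G\circ\varphi$, where $\varphi$ is a chart at $x$, against a smooth radial probability density supported in $\D_\vartheta$, $\vartheta\le1/2$. Define $\tilde a$ from $a$ in the same way, with $\vartheta=1/2$. In any chart these averages are convolutions on the hyperbolic disc, so they are smooth. By (\ref{ybound}), $\tilde G$ is comparable to $G$, $\tilde a$ is comparable to $a$, and $|D\log\tilde a|\le C$.

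To compute at a point $x$, we use a chart at $x$ and set, with $M$ and $r$ frozen at $x$:
$$\hat G=r^2M^{-1}(\tilde G\circ\varphi)M^{-T},\qquad\hat w=r^{-1}M^T(w\circ\varphi).$$
Then $\hat G$ is the hyperbolic convolution of $G_y$, and $\hat G(\hat w,\hat w)=\tilde G(w,w)\circ\varphi$. At $z=0$ we have:
$$|\hat w|=|w|,\qquad|\nabla\hat w|=|Dw|,\qquad|\partial_1\hat w+i\partial_2\hat w|=\sqrt2\,\mathsf e.$$
For the harmonic limits, $G_y$ is bounded in $\C^3(\D_{1/2})$. We can thus fix $\vartheta$ so small that the convolution changes its $2$-jet at $0$ by at most $\epsilon/2$. By Lemma \ref{charts} and (\ref{poly}) we can next choose $d_0$ so that at every $x\notin\mathcal K$:
\begin{equation}\label{jet}
a(x)\le\epsilon,\ \mbox{ and }\hat G\mbox{ satisfies (\ref{model}) up to errors }C\epsilon,\mbox{ for some }|k|\le2.
\end{equation}
For $x\in\mathcal K$, the $2$-jet of $\hat G$ at $0$ is bounded by $C_\epsilon$.

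Define $\kappa(x)=\frac12|\nabla\hat G(0)|$ for $x\notin\mathcal K$, so that $\kappa=|k|+O(\epsilon)$, and $\kappa=0$ on $\mathcal K$. Take $\gamma\le\epsilon$ and put:
$$\tilde K=\tr\tilde G,\qquad\tilde\omega=\tilde K^s+\tilde K\tilde a^{-\gamma}.$$
In the chart, $\tilde K$ is a sum of two terms $\hat G(\xi,\xi)$ with constant vectors $\xi$. By (\ref{jet}) we get $|D\log\tilde K|\le\kappa+C\epsilon$ off $\mathcal K$. Therefore:
\begin{equation}\label{logm}
|D\log m|\le|D\log\tilde\omega|\le s\kappa+C\epsilon\quad\mbox{ a.e. off }\mathcal K,
\end{equation}
and both quantities are at most $C_\epsilon$ on $\mathcal K$.

\medskip
{\bf 4.} Denote by $\mathrm{Err}$ any quantity bounded by $C\epsilon(\|w\|^2+\|Dw\|^2)+C_\epsilon\int_{\mathcal K}|w|^2dx$. Consider the vector field $V=\sum_{j,l}w_jw_l\,D\tilde G_{jl}$. At the center of a chart its components are $\partial_p\hat G(\hat w,\hat w)$, $p=1,2$, and:
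$$\dv V=\Delta\hat G(\hat w,\hat w)+2\sum_p\partial_p\hat G(\hat w,\partial_p\hat w).$$
For the model (\ref{model}), the last sum equals $\re\big(k\hat w(\partial_1\hat w+i\partial_2\hat w)\big)$. It thus involves only the trace-free strain. By (\ref{jet}), off $\mathcal K$ we obtain:
$$|V|\le(\kappa+C\epsilon)|w|^2,\qquad\dv V\ge2\kappa^2|w|^2-2\sqrt2\,\kappa|w|\mathsf e-C\epsilon(|w|^2+|Dw|^2).$$
On $\mathcal K$ we have $|V|+|\dv V|\le\epsilon|Dw|^2+C_\epsilon|w|^2$. The identity $\int\dv(mV)\,dA=0$ and (\ref{logm}) now yield:
\begin{equation}\label{ineq-a}
(2-s)\|\kappa w\|^2\le2\sqrt2\,\|\kappa w\|\,\|\mathsf e\|+\mathrm{Err}.
\end{equation}

\medskip
{\bf 5.} We have $2\int m\det\nabla w\,dx=-\int dm\wedge(w_1dw_2-w_2dw_1)$. The form in parentheses does not change when $w$ is multiplied by a constant matrix of determinant $1$. So the right hand side is bounded by $C\int|Dm||w||Dw|\,dA$, and (\ref{ident}) gives:
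\begin{equation}\label{ineq-b}
\|Dw\|^2\le2\|\mathsf e\|^2+C\|\kappa w\|\,\|Dw\|+\mathrm{Err}.
\end{equation}
Finally, apply (\ref{hardy}) to $\eta=(m\tilde G(w,w))^{1/2}$. By (\ref{jet}) and (\ref{logm}):
\begin{equation}\label{ineq-c}
\|w\|^2\le C\|Dw\|^2+C\|\kappa w\|^2+\mathrm{Err}.
\end{equation}
Since $s<2$, inequalities (\ref{ineq-a})--(\ref{ineq-c}) imply $\|w\|^2+\|Dw\|^2\le C\|\mathsf e\|^2+\mathrm{Err}$. Fixing $\epsilon$ small enough, we obtain (\ref{gard}).
\end{proof}

We now remove the last term in (\ref{gard}) and take the topology of $U$ into account. For each bounded component $O_i$ of $\R^2\setminus\bar U$ choose $\chi_i\in\C_c^\infty(\R^2)$, equal to $1$ near $\bar O_i$ and to $0$ near the rest of $\R^2\setminus U$. This can be done uniformly for $U=\Omega_t$. Decreasing $d_0$, we may assume that each $\nabla\chi_i$ is supported in $\mathcal K$. Let $\mathcal T$ be the space of the fields:
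$$w=w^0+\sum_i\chi_iR_i,\qquad w^0\in\C_c^\infty(U,\R^2),\quad R_i\mbox{ affine with }\sym\nabla R_i=0.$$

\begin{lemma}\label{korn}
For all $w\in\mathcal T$:
$$\sum_i|R_i|^2+\int_U\omega^{-1}\big(r^{-2}|w^0|_g^2+|\sym\nabla w|_g^2\big)\le C\int_U\omega^{-1}|e(w)|_g^2.$$
\end{lemma}

\begin{proof}
Let $\mathcal E=\int_U\omega^{-1}|e(w)|_g^2$ and $\mathcal R=\sum|R_i|^2+\int_{\mathcal K}|w^0|^2$. By (\ref{gard}), applied to $w^0$ with $N=1$, it suffices to prove that $\mathcal R\le C\mathcal E$. For general $N$, the same estimate gives:
$$\int_{\{\tilde\omega\le N\}}r^{-2}|w^0|_g^2\le C(N\mathcal E+\mathcal R).$$
Let $\eta=\min\big(1,(2-2\log\tilde\omega/\log N)_+\big)$. Then $\eta=0$ where $\tilde\omega\ge N$, we have $r|\nabla\eta|_g\le C/\log N$, and $\eta=1$ on $\mathcal K$ when $N$ is large. Apply Lemma \ref{unweighted} to $w'=\eta w^0+\sum\chi_iR_i$, on finitely many discs covering $\mathcal K$ and on one disc in each $O_i$. Since $e(w')=0$ outside $U$, we get:
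$$\mathcal R\le C\int_U|e(w')|_g^2\le CN\mathcal E+\frac C{(\log N)^2}(N\mathcal E+\mathcal R).$$
It remains to fix $N$ large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{linear}]
{\bf 1.} We treat both parts together, taking $B^0=0$ in (i) and $\phi=0$ in (ii). On $\mathcal T$ consider the functional:
$$\mathcal F(w)=\int_U\cof\Big(\frac\phi{2\sqrt f}\,g-B^0\Big):\sym\nabla w.$$
In case (i), Lemma \ref{korn} gives $|\mathcal F(w)|\le C\|\phi\|_\omega\,\mathcal E^{1/2}$, with $\mathcal E$ as above. In case (ii), we integrate by parts the term containing $w^0$. Since $\dv\cof B^0$ has compact support in $U$, we get $|\mathcal F(w)|\le C(B^0)\,\mathcal E^{1/2}$.

By the Riesz theorem in the closure of $e(\mathcal T)$, there is a symmetric field $q$ with $G:q=0$, depending linearly on the data, such that $\mathcal F(w)=\int_U\langle q,e(w)\rangle_g$. The norm $\|q\|_\omega$ is bounded by $C\|\phi\|_\omega$, respectively by $C(B^0)$. Put $B=\frac\phi{2\sqrt f}g+q$. As $\cof q:\nabla w=-\langle q,e(w)\rangle_g$, we have:
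$$\cof\nabla^2u:B=\phi,\qquad\int_U\cof(B-B^0):\sym\nabla w=0\quad\forall w\in\mathcal T.$$
Testing with $w^0$ shows that the $\R^2$-valued form $(B-B^0)\,dx$ is closed. By symmetry, so is $x\cdot(B-B^0)\,dx$. Testing with $\chi_iR_i$, for $R_i$ constant and for $R_i=x^\perp$, shows that the periods of these forms around $O_i$ vanish. Hence $B-B^0=\nabla^2\zeta$ for a single-valued $\zeta\in W^{2,2}_\loc(U)$.

{\bf 2.} By \cite[Theorem 9.19]{GT} we have $\zeta\in\C^{2,\beta}_\loc(U)$. Suppose that $B$ is a Hessian on $E_2(x)$. By (\ref{compar}), the equation for $B^x$ is uniformly elliptic on $\D_2$, with coefficients bounded in $\C^{0,\beta}$. The Schauder estimate gives:
$$\hn B_x\le C\|B^x\|_{L^2(\D_2)}+C\sup_{x'\in E_2(x)}\hn\phi_{x'}.$$
Since $\omega r^2\ge a^{2-\gamma}$, the first term is at most $Ca(x)^{\gamma/2-1}\|B\|_\omega$. This proves (i). In case (ii) the estimate applies to all $x$ outside a compact subset of $U$, which is enough.
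\end{proof}

\section{Stability with respect to the right hand side: a proof of Theorem \ref{stability}}\label{sec-stab}

We prove the theorem on every domain $\Omega_t$ with $|t|\le t_0/2$, with constants independent of $t$. Let $\phi=f_1-f_0$ and $\eta=\|\phi\|_{L^\infty}>0$. Fix $0<\epsilon<t_0/2$, and let $\tau>0$ be small, with $1/\tau$ an integer.

\medskip
{\bf 1.} We first describe one step. Let $(U,u)$ be admissible with the constant $\Lambda+1$, where $U=\Omega_{t'}\subset\Omega_t$, and let $U'=\Omega_{t'-\epsilon\tau}$. By (\ref{nested}) and (\ref{poly}) we have $a\ge b:=c\epsilon\tau$ on $U'$. The function $\chi=\min(1,(2a/b-1)_+)$ equals $1$ on $U'$. By (\ref{compar}) it satisfies $\hn\chi_x\le C$, and it vanishes on $E_1(x)$ unless $a(x)\ge cb$. Consequently, for all symmetric fields $B,B'$:
$$\|\chi\cof B:B'\|_*\le Cb^{\gamma/2-1}\|B\|_*\|B'\|_*\le C_\epsilon\tau^{\gamma/2-1}\|B\|_*\|B'\|_*.$$
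By (\ref{holder}) we have $\|\phi\|_*\le C$ and $\|\phi\|_\omega\le C\eta$. Thus, for $\tau$ small in terms of $\epsilon$, the map:
$$B\mapsto\mathcal G(\tau\phi-\chi\det B)$$
is a contraction of a ball $\{\|B\|_*\le C\tau\}$ into itself. Its fixed point is a Hessian $B=\nabla^2\zeta$. On $U'$, the function $u'=u+\zeta$ satisfies:
$$\det\nabla^2u'=\det\nabla^2u+\cof\nabla^2u:B+\det B=\det\nabla^2u+\tau\phi.$$
It is locally convex there, because $|B|_g\le C_\epsilon\tau^{\gamma/2}$ on $U'$. Moreover, by (\ref{holder}):
\begin{equation}\label{onestep}
\|\nabla^2u'-\nabla^2u\|_{L^s(U')}\le C\|B\|_\omega\le C\tau\eta+C_\epsilon\tau^{1+\gamma/2}\le C_1\tau\eta,
\end{equation}
provided that $\tau$ is small in terms of $\epsilon$ and $\eta$. The constant $C_1$ does not depend on $\epsilon$, and the smallness required of $\tau$ does not depend on the pair $(U,u)$.

\medskip
{\bf 2.} Let $\eta_0=1/C_1$. Starting from $(\Omega_t,u_0)$, we perform the above step $1/\tau$ times. All intermediate pairs are admissible with the constant $\Lambda+1$, by (\ref{onestep}) and because their right hand sides are convex combinations of $f_0$ and $f_1$. We arrive at a locally convex $u^\epsilon$ with:
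$$\det\nabla^2u^\epsilon=f_1\ \mbox{ in }\Omega_{t-\epsilon},\qquad\|\nabla^2u^\epsilon-\nabla^2u_0\|_{L^s(\Omega_{t-\epsilon})}\le C_1\eta.$$
By the bound following (\ref{poly}), the Hessians $\nabla^2u^\epsilon$ are bounded in $\C^{0,\beta}$ on compact subsets of $\Omega_t$ as $\epsilon\to0$. Modulo affine functions, a subsequence of $u^\epsilon$ converges in $\C^2_\loc(\Omega_t)$ to a solution $u_1\in\C^{2,\beta}_\loc(\Omega_t)$. After adding a suitable affine function to $u_1$, Fatou's lemma and the Poincar\'e inequality give the estimate.\qed

\section{Approximate extension across the boundary}\label{sec-ext}

Let $f$ be as in Theorem \ref{density} and let $v\in\mathcal A_f$ be locally convex. By Theorem \ref{quoted} (i), the pair $(\Omega,v)$ is admissible with $s=3/2$. In this section the notation of Sections \ref{sec-conf} and \ref{sec-lin} refers to this pair. Constants may depend on $v$, but not on $\delta$.

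\begin{theorem}\label{extension}
There are $\theta,c_1,n_0>0$ such that for all small $\delta>0$ there is a locally convex function $v_\delta$ on $\Omega_{c_1\delta}$ which satisfies, on that domain:
$$\|\det\nabla^2v_\delta-f\|_{L^\infty}\le C\delta^\theta,\qquad\|\nabla^2v_\delta\|_{\C^{0,\beta}}\le C\delta^{-n_0},\qquad\|\nabla^2v_\delta\|_{L^2}\le C.$$
Moreover, $v_\delta\to v$ in $W^{2,2}(\Omega)$ as $\delta\to0$.
\end{theorem}

A general change of variables which is $\delta$-close to the identity may destroy convexity where $K\gg1/\delta$. Homotheties do not, and we first show that they suffice to move the whole boundary outwards.

\begin{lemma}\label{outward}
Let $\Gamma$ be a component of $\partial\Omega$. There is a continuous $X:\Gamma\to\R^2$ with $X\cdot n\ge c>0$ a.e., which has the form $\lambda x+b$, with $\lambda\in\R$ and $b\in\R^2$, on each of finitely many arcs whose endpoints are good points.
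\end{lemma}

\begin{proof}
The continuous fields of this piecewise form make up a linear space $\mathcal X$. Suppose that it misses the nonempty open convex cone $\{X\in\C(\Gamma,\R^2);\ \operatorname{ess\,inf}X\cdot n>0\}$. By the Hahn--Banach theorem there is a nonzero $\R^2$-valued measure $\mu$ which annihilates $\mathcal X$ and satisfies:
\begin{equation}\label{positive}
\int_\Gamma X\cdot d\mu\ge0\qquad\mbox{for all continuous }X\mbox{ with }X\cdot n\ge0\mbox{ a.e.}
\end{equation}
Constants belong to $\mathcal X$, so $\mu=dY$ for a nonconstant $Y\in BV(\Gamma,\R^2)$. Let $\mathbf t$ be the unit tangent. Integrating by parts, we get $\int\lambda\,\mathbf t\cdot Y=0$ for every step function $\lambda$ which jumps only at good points and has $\int\lambda\,\mathbf t=0$. Good points are dense. Hence, after subtracting a constant vector from $Y$, we have $Y\cdot\mathbf t=0$, that is $Y=\sigma n$ a.e.

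By (\ref{positive}), if a constant vector $e$ satisfies $e\cdot n>0$ a.e. on an open arc, then $e\cdot Y$ is nondecreasing on that arc. Such arcs cover $\Gamma$. Thus the sign of $\sigma$ is locally nondecreasing on a closed curve, so it is constant. It is not zero, and by reversing the orientation we may assume that $\sigma>0$. The same monotonicity keeps $|Y|$ away from zero. So $n=Y/|Y|$ is of bounded variation.

Suppose that the one-sided limits $n_-,n_+$ differ at some point. They are then linearly independent, and we can choose $e$ with $e\cdot Y_-=2$ and $e\cdot Y_+=1$. Then $e\cdot n>0$ near that point while $e\cdot Y$ jumps down, which is a contradiction. So $n$ is continuous, and we may use in (\ref{positive}) any continuous multiple of $\mathbf t$. This gives $0=\mathbf t\cdot dY=\sigma\,\mathbf t\cdot dn$. Since also $n\cdot dn=0$, the normal is constant, which is absurd.
\end{proof}

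\begin{proof}[\bf Proof of Theorem \ref{extension}]
{\bf 1.} By Lemma \ref{outward}, good points $P_j$ divide $\partial\Omega$ into closed arcs $I_j=[P_j,P_{j+1}]$ on which $X=X_j:=\lambda_jx+b_j$. The index is cyclic on each component of $\partial\Omega$, and we use at least three arcs per component. Choose open sets $V_j\supset I_j$ such that $X_j\cdot n\ge c$ a.e. on $\partial\Omega\cap V_j$, only neighboring sets intersect, and no three sets do.

Let $\ell=(\ell_j)$ be any family of affine functions. Given a smooth partition of unity $\pi_j'$ of $\bigcup V_j$ subordinate to the $V_j$, set $\zeta_j^0=\pi_{j-1}'\ell_j-\pi_{j+1}'\ell_{j+1}$ on $V_j$. Then $\zeta_j^0-\zeta_{j-1}^0=\ell_j$ on $V_{j-1}\cap V_j$. After shrinking the $V_j$, the Hessians $\nabla^2\zeta_j^0$ are therefore restrictions of a single smooth field $B^0$. Adding the function $\zeta$ from Theorem \ref{linear} (ii), we obtain functions $\zeta_j=\zeta_j^0+\zeta$ on $\Omega\cap V_j$. They depend linearly on $\ell$, and:
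\begin{equation}\label{zeta}
\zeta_j-\zeta_{j-1}=\ell_j\ \mbox{ on }\Omega\cap V_{j-1}\cap V_j,\qquad\hn{\nabla^2\zeta_j}_x\le C|\ell|\,a(x)^{\gamma/2-1}.
\end{equation}

\medskip
{\bf 2.} Fix $j$ and a chain $(p_i)$ converging to $P_j$. We write $M_i,r_i,a_i$ for the values at $p_i$. Discarding finitely many points, we may assume that all $E_1(p_i)$ lie in $V_{j-1}\cap V_j$. Let $Q_j\subset V_{j-1}\cap V_j$ be an open coordinate rectangle centered at $P_j$ in which $\Omega$ is a subgraph. We take it so small that $p_0\notin\bar Q_j$ and $Q_j\cap\partial\Omega\subset I_{j-1}\cup I_j$.

The polygonal line through the $p_i$ lies in $\bigcup E_{1/4}(p_i)$, and it joins $\partial Q_j$ to $P_j$ within $\Omega$. Hence it separates, in $\Omega\cap Q_j$, the two boundary arcs that meet at $P_j$. Remove this line from $\Omega\cap Q_j$, and let $\chi^0$ be the indicator function of the component adjacent to $I_j$. Let $\eta\in\C_c^\infty(\D_{1/2})$ equal $1$ on $\D_{1/4}$, and set:
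$$\chi_j(x)=\chi^0(x)\prod_i\Big(1-\eta\big(c_0^{-1}M_i^{-1}(x-p_i)\big)\Big)\qquad\forall x\in\Omega\cap Q_j.$$
By (\ref{compar}) and (\ref{chain}), the ellipses $E_1(p_i)$ and $E_1(p_k)$ can meet only if $|i-k|\le C$. Thus $\chi_j$ is smooth, and its rescalings $\chi_j^{p_i}$ are bounded in $\C^3$ on their domains in $\D$, uniformly in $i$. Outside $\bigcup E_{1/2}(p_i)$, the function $\chi_j$ is locally equal to $0$ or to $1$. It equals $0$ near each point of $I_{j-1}\setminus\{P_j\}$ and $1$ near each point of $I_j\setminus\{P_j\}$.

Choose a smooth partition of unity $\pi_0+\sum_j(\pi_j+\hat\pi_j)=1$ near $\bar\Omega$. Here $\pi_0$, $\hat\pi_j$ and $\pi_j$ have compact supports in $\Omega$, $Q_j$ and $V_j$ respectively, and the support of $\pi_j$ meets $\partial\Omega$ only in the interior of $I_j$. Define:
$$T_j=(\id+\delta X_j)^{-1},\qquad u_j=(v+\delta\zeta_j)\circ T_j,\qquad\hat u_j=u_{j-1}+(\chi_j\circ T_{j-1})(u_j-u_{j-1}),$$
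$$v_\delta=\pi_0v+\sum_j(\pi_ju_j+\hat\pi_j\hat u_j).$$
Since $X_j\cdot n\ge c$, there are $c_1,c_2>0$ such that for $x\in\Omega_{c_1\delta}$, every point $T_jx$ occurring in these formulas lies in $\Omega\cap\{d\ge c_2\delta\}$. So $v_\delta$ is well defined on $\Omega_{c_1\delta}$. Each point of $\partial\Omega$ has a neighborhood, independent of $\delta$, in which $v_\delta$ coincides with a single function $u_j$ or $\hat u_j$.

\medskip
{\bf 3.} We now choose $\ell$. Since $X_{j-1}(P_j)=X_j(P_j)$, the map $S_j=T_j\circ T_{j-1}^{-1}$ is a homothety with center $P_j$ and ratio $1+O(\delta)$. By Lemma \ref{chains}:
\begin{equation}\label{shift}
|M_i^{-1}(S_jx-x)|\le C\delta\qquad\forall x\in E_{1/2}(p_i).
\end{equation}
Let $i_*$ be the largest index for which $E_1(p_{i_*})$ meets $\{d\ge c_2\delta\}$. By (\ref{chain}) and (\ref{poly}), we have $a_i\ge c\delta$ for all $i\le i_*$. For a function $\psi$, let $L_j\psi$ be the first order Taylor polynomial of $\psi\circ S_j-\psi$ at $p_{i_*}$.

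Take either $\psi=v$ and $A=1$, or $\psi=\zeta_{j-1}$ and $A=|\ell|$. By (\ref{basic}), (\ref{compar}) and (\ref{zeta}), the map $\xi\mapsto\nabla\psi(p_i+c_0M_i\xi)$ is Lipschitz on $\D$ with constant $CAa_i^{\gamma/2}$. These constants are summable, so $|\nabla\psi|\le CA$ on $\bigcup E_1(p_i)$. Together with (\ref{shift}), this shows that the coefficients of $L_j\psi$ are bounded by $CA\delta$. Consider the linear system for $\ell$:
\begin{equation}\label{system}
\ell_j\circ S_j+L_j\zeta_{j-1}=-\delta^{-1}L_jv\qquad\mbox{for all }j.
\end{equation}
Its matrix is $\Id+O(\delta)$ and its right hand side is bounded. We take $\ell$ to be its solution, so that $|\ell|\le C$.

\medskip
{\bf 4.} Let $\psi=v+\delta\zeta_{j-1}$ and $Z=\psi\circ S_j-\psi-L_j\psi$. By (\ref{zeta}) and (\ref{system}) we have $u_j-u_{j-1}=Z\circ T_{j-1}$, and therefore:
$$\hat u_j=(\psi+\chi_jZ)\circ T_{j-1}.$$
For $i\le i_*$ we have $\hn{\nabla^2\psi}_{p_i}\le C$, because $a_i\ge c\delta$. Hence (\ref{shift}) gives:
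\begin{equation}\label{Zhess}
|(\nabla^2Z)^{p_i}|\le C\delta^\beta\quad\mbox{ on }\D_{1/2}.
\end{equation}
We integrate this along the chain, starting from $p_{i_*}$, where $Z$ and $\nabla Z$ vanish. For $i\le k<i_*$:
$$\big|M_i^T\big(\nabla Z(p_{k+1})-\nabla Z(p_k)\big)\big|\le C\delta^\beta r_k^2|M_k^{-1}M_i|=C\delta^\beta r_i^2|M_i^{-1}M_k|\le C\delta^\beta r_i^2\,2^{-c(k-i)}.$$
Thus $|M_i^T\nabla Z(p_i)|\le C\delta^\beta r_i^2$, and then $|Z(p_i)|\le C\delta^\beta\sum_{k\ge i}r_k^2\le C\delta^\beta r_i^2$. Together with (\ref{Zhess}), this shows that $r_i^{-2}Z^{p_i}$ is $O(\delta^\beta)$ in $\C^2(\D_{1/2})$. It is also bounded in $\C^{2,\beta}(\D_{1/2})$. Using the bounds on $\chi_j$, we conclude that on $E_{1/2}(p_i)\cap Q_j$, for $i\le i_*$:
\begin{equation}\label{glue}
|\nabla^2(\chi_jZ)|_g\le C\delta^\beta,\quad\mbox{ and }\quad\big(\nabla^2(\chi_jZ)\big)^{p_i}\mbox{ is bounded in }\C^{0,\beta}.
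\end{equation}

\medskip
{\bf 5.} Let $\theta=\min(\beta,\gamma/2)$. On any fixed compact subset of $\Omega$, the functions $v_\delta$ are bounded in $\C^{2,\beta}$ and $v_\delta-v=O(\delta^\beta)$ in $\C^2$. On $\{d\ge c_2\delta\}$ we have $\delta\hn{\nabla^2\zeta_j}_x\le C\delta^{\gamma/2}$, by (\ref{zeta}). Combining these facts with (\ref{glue}), we see that for every $x\in\Omega_{c_1\delta}$ there is $x'\in\Omega$, equal to $x$ or to one of the $T_jx$, such that:
$$|\nabla^2v_\delta(x)-\nabla^2v(x')|_{g(x')}\le C\delta^\theta.$$
Hence $\nabla^2v_\delta(x)>0$, and $\det\nabla^2v_\delta(x)=f(x')+O(\delta^\theta)=f(x)+O(\delta^\theta)$.

Extending $\nabla^2v$ by zero, we also get $|\nabla^2v_\delta|\le C|\nabla^2v|+C\sum_j|\nabla^2v|\circ T_j$. So the functions $|\nabla^2v_\delta|^2$ are equi-integrable. This gives the $L^2$ bound and, in view of the local convergence, $v_\delta\to v$ in $W^{2,2}(\Omega)$. Finally, by (\ref{poly}), the axes of all ellipses involved are bounded below by a fixed power of $\delta$. The rescaled H\"older bounds in (\ref{compar}), (\ref{zeta}) and (\ref{glue}) therefore imply $\|\nabla^2v_\delta\|_{\C^{0,\beta}}\le C\delta^{-n_0}$.
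\end{proof}

\section{Density and recovery sequences: proofs of Theorems \ref{density} and \ref{shells}}\label{sec-end}

\begin{proof}[\bf Proof of Theorem \ref{density}]
{\bf 1.} By Theorem \ref{quoted} (i) we may assume that $v$ is locally convex. Let $v_\delta$ be given by Theorem \ref{extension}, and put $U=\Omega_{c_1\delta}$ and $f_\delta=\det\nabla^2v_\delta$. The difference $f_\delta-f$ is $O(\delta^\theta)$ in $L^\infty(U)$ and $O(\delta^{-2n_0})$ in $\C^{0,\beta}(U)$. By interpolation, it is bounded in $\C^{0,\beta'}(U)$ for some $\beta'\in(0,\beta)$.

Fix $s\in(3/2,2)$ with $4(2-s)<\theta$. The pairs $(U,v_\delta)$ are admissible with parameters $\beta',s,\Lambda$ that do not depend on $\delta$. By Theorem \ref{stability}, in the uniform form proved in Section \ref{sec-stab}, there are locally convex $u_\delta\in\C^{2,\beta'}_\loc(U)$ such that:
$$\det\nabla^2u_\delta=f\ \mbox{ in }U,\qquad\|u_\delta-v_\delta\|_{W^{2,s}(U)}\le C\delta^\theta.$$
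Theorem \ref{quoted} (i), applied on discs compactly contained in $U$, shows that $u_\delta\in\C^{2,\beta}_\loc(U)$, and that $u_\delta$ is smooth if $f$ is.

{\bf 2.} By (\ref{nested}) we have $\dist(\Omega,\partial U)\ge c\delta$. Applying (\ref{poly}) to the admissible pairs $(U,u_\delta)$ and $(U,v_\delta)$, we get $|\nabla^2u_\delta|+|\nabla^2v_\delta|\le C\delta^{-4}$ in $\Omega$. Therefore:
$$\int_\Omega|\nabla^2u_\delta-\nabla^2v_\delta|^2\le C\delta^{-4(2-s)}\int_U|\nabla^2u_\delta-\nabla^2v_\delta|^s\le C\delta^{s\theta-4(2-s)}\to0.$$
Since $v_\delta\to v$ in $W^{2,2}(\Omega)$, it follows that $u_\delta\to v$ in $W^{2,2}(\Omega)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{shells}]
Extend $v_0$ to a $\C^{2,\beta}$ function on $\R^2$. Then $f=\det\nabla^2v_0$ is positive near $\bar\Omega$. Let $v_k$ and $U_k$ be given by Theorem \ref{density}. For small $t>0$, the set $\Omega_t$ is simply connected and $\bar\Omega\subset\Omega_t\subset U_k$. The image of a large disc $\D_\rho$ under a Riemann map of $\Omega_t$ is a smooth simply connected domain $\Omega'$ with $\bar\Omega\subset\Omega'\Subset U_k$.

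We apply Theorem \ref{quoted} (ii) to $v_k$ on $\Omega'$, and then Theorem \ref{quoted} (iii) on $\Omega$. This proves both assertions for each $v_k$. Since $v_k\to v$ in $W^{2,2}(\Omega)$, we have $\mathcal I(v_k)\to\mathcal I(v)$, and a diagonal argument proves both assertions for $v$.
\end{proof}

\end{document}
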